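\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MLLP}{\mathsf{MLLP}}
\newcommand{\MALLP}{\mathsf{MALLP}}
\newcommand{\MALL}{\mathsf{MALL}}
\newcommand{\LLP}{\mathsf{LLP}}
\newcommand{\LLPS}{\mathsf{LLP}^{\updownarrow}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\mpt}{\mathsf{mp}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
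\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\oc}{{!}}
\newcommand{\wn}{{?}}
\newcommand{\parr}{\mathbin{\wp}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\title{On Exact Geometry of Interaction\\ for Full Polarized Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamano and Scott gave a Geometry of Interaction (GoI) for the multiplicative
fragment $\MLLP$ of polarized linear logic. In it, execution is invariant under
cut-elimination, and focusing appears as the preservation of \emph{multipoints}.
They asked for an extension to the additives. We answer this in two independent parts.
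\begin{enumerate}[(i)]
\item No nontrivial polarized GoI situation admits such an extension with an
invariant execution formula. The obstruction is the trace of Boolean negation.
In the relational situation the exponentials are obstructed as well.
\item If a proof is interpreted by a \emph{set} of matrices, its slices, the
extension exists for the whole propositional logic, with additives, exponentials
and all units. Execution is nilpotent on every slice, and two proofs have the same
execution exactly when they are $\beta\eta$-equal. The focusing theorem holds. Its
converse needs no hypothesis on the formula and no quantification over models.
\end{enumerate}
Finally, the focusing condition, imposed at every box, characterizes the executions
of $\MLLP$ proofs. With conditions on how slices fit together, it characterizes
the executions of all proofs.
\end{abstract}

\tableofcontents

\section{Introduction}

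The connectives of Girard's linear logic \cite{Gi87} fall into two classes.
Negative connectives have reversible rules, and positive ones obey Andreoli's
focusing discipline \cite{And}. Girard \cite{Gi91} and Laurent \cite{La02} built
logics around this division. Geometry of Interaction \cite{Gi89} studies a
different aspect of proofs: it represents a proof by an operator, and
cut-elimination by a feedback called the execution formula. Categorically, the
feedback is a trace \cite{JSV,AHS,HS06}.

Hamano and Scott \cite{HamSc} joined these two lines, using the multipoints of
Hamano and Takemura \cite{HT}. Their execution formula for $\MLLP$ is
\emph{exact}: every step of cut-elimination leaves it unchanged. Their main theorem
\cite[\S3.5]{HamSc} says that the execution of a proof of $\vdash\cN,P$ carries the
multipoint of the positive formula $P$ into that of the context $\cN$. Conversely,
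a formula is positive if it contains a polarity shift and the corresponding square
commutes nontrivially in all models. Their third closing question asks for an
extension to the multiplicative-additive fragment $\MALLP$.

Additives have always required extra machinery in GoI. Examples are Girard's
Boolean coefficients \cite{Gi95}, Laurent's token machine \cite{La01}, Seiller's
observational quotient \cite{Sei}, and Hamano's invariance up to a homomorphism of
scalars \cite{Ham15}. The work closest to ours is Hamano's GoI for $\MALL$
\cite{Ham17}, which runs the execution formula separately at each point of the
relational semantics and proves invariance. We adopt that idea. We add polarities
and exponentials, and we determine both what execution identifies and which values
it takes.

\begin{itemize}
\item Section \ref{sec:nogo} shows that some extra machinery is unavoidable. In any
exact interpretation of $\MALLP$, multiplication by one particular scalar
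identifies all proofs of a sequent (Theorem \ref{thm:liar}). The axioms of a
polarized GoI situation make scalars act trivially, so within those axioms the
question of Hamano and Scott has a negative answer. The argument is a traced form
of Lawvere's diagonal argument \cite{Law}. Related collapses appear in
\cite{HP,Hou,Abr}. We do not assume that $\oplus$ is interpreted by a coproduct,
or that copying is natural on the ambient category.

\item Section \ref{sec:sliced} constructs a sliced GoI for a system $\LLPS$ that
contains both $\MALLP$ and Laurent's $\LLP$. Multipoints turn out to be coactions
of a bimonoid, and focused proofs are comodule maps. This gives exactness.

\item Section \ref{sec:focus} contains the main theorems. Execution is a complete
invariant (Theorem \ref{thm:faithful}). The focusing theorem extends to $\LLPS$
with a sharp converse (Theorem \ref{thm:focus}). A hereditary form of it describes
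the image of execution (Theorem \ref{thm:full} and Corollary \ref{cor:mllp}).

\item The Appendices supply three routine proofs. One of them transfers the
results from matrices to every traced category with a suitable bimonoid. This
covers $\Rel$, the nondegenerate example of \cite{HamSc}.
\end{itemize}

Several tools are borrowed. Slices go back to \cite{Gi87} and were developed for
polarized logic in \cite{LT}. Expanding a box into finitely many copies is the
Taylor expansion \cite{ER,TAO}, and views come from game semantics \cite{HO}. The
completion used in Section \ref{sec:model} is that of Laird, Manzonetto and
McCusker \cite{LMM}. Laurent \cite{La05} proved faithfulness and full completeness
for a \emph{game} model of polarized logic. What is new here is that the execution
formula has these properties, with multipoints providing the correctness criterion.

\section{Polarized Linear Logic with Shifts}

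\begin{defn}[The system $\LLPS$]\

\noindent\textbf{Syntax.} Positive and negative formulas are
\[
\begin{array}{lcl}
P&::=&X\mid \one\mid \mathbf 0\mid P\otimes P\mid P\oplus P\mid \dn N\mid \oc N\\
N&::=&X^\perp\mid \bot\mid \top\mid N\parr N\mid N\with N\mid \up P\mid \wn P .
\end{array}
\]
Negation exchanges the two lines. A negative formula is \emph{reusable} if it is
built from formulas $\wn P$, $\bot$ and $\top$ by $\parr$ and $\with$. Its dual is
then also called reusable.

\smallskip\noindent\textbf{Rules.} Sequents are taken up to exchange. Below,
$\cM,\cN$ are negative, $\Gamma$ has at most one positive formula, and $W,\cW$ are
negative and reusable.
\begin{gather*}
\frac{}{\vdash P^\perp,P}\qquad
\frac{\vdash\cN,P\quad\vdash\Gamma,P^\perp}{\vdash\cN,\Gamma}\qquad
\frac{\vdash\cM,P\quad\vdash\cN,Q}{\vdash\cM,\cN,P\otimes Q}\qquad
\frac{\vdash\Gamma,M,N}{\vdash\Gamma,M\parr N}\\[1ex]
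\frac{}{\vdash\one}\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\qquad
\frac{\vdash\cN,P_i}{\vdash\cN,P_0\oplus P_1}\qquad
\frac{\vdash\Gamma,M\quad\vdash\Gamma,N}{\vdash\Gamma,M\with N}\qquad
\frac{}{\vdash\Gamma,\top}\\[1ex]
\frac{\vdash\cN,N}{\vdash\cN,\dn N}\quad\
\frac{\vdash\cN,P}{\vdash\cN,\up P}\quad\
\frac{\vdash\cW,N}{\vdash\cW,\oc N}\quad\
\frac{\vdash\cN,P}{\vdash\cN,\wn P}\quad\
\frac{\vdash\Gamma}{\vdash\Gamma,W}\quad\
\frac{\vdash\Gamma,W,W}{\vdash\Gamma,W}
\end{gather*}
\end{defn}

A provable sequent is either \emph{focused}, of the form $\vdash\cN,P$, or
\emph{nonfocused}, of the form $\vdash\cN$. Omitting the exponentials and the
structural rules gives $\MALLP$. Omitting also the additives gives $\MLLP$, here
with its units. The system $\LLP$ embeds by reading each atom $X$ as $\oc X^\perp$,
which makes all its formulas reusable.

We define equality of proofs through the usual models, which are dialogue
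categories with sums and an exponential; compare \cite{MT}.

\begin{defn}[Models and equality of proofs]\label{def:model}
A \emph{model} consists of a symmetric monoidal category $\cP$ with finite sums over
which $\otimes$ distributes, a functor $\cE:\cP^{op}\to\mathsf{Set}$, and, for each
object $A$, an object $\neg_\dn A$ and a commutative comonoid $\neg_\oc A$ with
bijections
\[
\cP(Z,\neg_\dn A)\cong\cE(Z\otimes A),\qquad
\mathsf{Comon}(Z,\neg_\oc A)\cong\cE(Z\otimes A).
\]
These are natural in the object $Z$ and in the commutative comonoid $Z$,
respectively.

Atoms denote arbitrary objects. The formulas $\dn P^\perp$ and $\oc P^\perp$ denote
$\neg_\dn P$ and $\neg_\oc P$. Reusable positive formulas denote commutative
comonoids, since these are closed under tensors and sums. If $Z$ is the tensor of
the duals of $\cN$, then a proof of $\vdash\cN,P$ denotes an element of $\cP(Z,P)$,
and a proof of $\vdash\cN$ an element of $\cE(Z)$. We write $\pi\approx\pi'$ when
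the two proofs agree in every model.
\end{defn}

As usual, the steps of cut-elimination are instances of $\approx$.

\begin{defn}[Patterns and normal forms]\label{def:nf}
A formula $X$, $\dn N$ or $\oc N$ has one \emph{pattern}, whose only \emph{leaf} is
the formula itself. The formula $\one$ has one pattern, without leaves, and
$\mathbf 0$ has none. A pattern of $P\otimes Q$ is a pair of patterns, with the
leaves of both. A pattern of $P\oplus Q$ is a pattern of one chosen summand. The
same definitions apply to duals, and a pattern of a sequence is a tuple of patterns.

A \emph{context} $\Theta$ is a finite set of variables typed by negative leaves.
Those of type $\wn P$ are \emph{reusable}, and the others are \emph{linear}.
Commands and values are defined inductively.
\begin{itemize}
\item A \emph{command} in $\Theta$ is a pair $u\cdot V$. Its \emph{head}
$u\in\Theta$ has type $\up P$ or $\wn P$, and $V$ is a value of $P$ in
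$\Theta\setminus\{u\}$ or in $\Theta$, respectively.
\item A \emph{value} of $P$ in $\Theta$ consists first of a pattern of $P$ and a
distribution of the linear variables of $\Theta$ among its leaves. A leaf $X$ must
receive exactly one variable, of type $X^\perp$, and a leaf $\oc N$ must receive
none. In addition, for each leaf $\ell$ of the form $\dn N$ or $\oc N$ and each
pattern $q$ of $N$, the value contains a command. The context of this command
consists of the reusable variables of $\Theta$, the variables received by $\ell$,
and new variables for the leaves of $q$.
\end{itemize}
A \emph{normal form} of $\vdash\cN$, respectively $\vdash\cN,P$, gives for each
pattern of $\cN$ a command, respectively a value of $P$, in the context of its leaves.
\end{defn}

A normal form is read as a cut-free proof. Families indexed by patterns come from
the negative rules, and commands from $\up$ and $\wn$. Values come from the other
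positive rules, with reusable variables shared by the structural rules.

\begin{prop}[Normalization]\label{prop:nf}
Every proof is $\approx$-equal to a normal form.
\end{prop}

This is the standard focusing argument; see Appendix 1. It uses only
cut-elimination, $\eta$-expansion, permutations of negative and structural rules,
and the comonoid laws. Since normal forms will turn out to be unique, $\approx$ is
the usual $\beta\eta$-equality.

\begin{rem}[$\LLP$ as a fragment]
In the translation of an $\LLP$ sequent, a linear variable arises only inside a box
$\oc X^\perp$, and only a head of type $\wn X$ can consume it. Such a box is
therefore an $\eta$-expanded axiom. So the normal forms of the translated sequent
are exactly those of $\LLP$, and the results below apply to $\LLP$ itself.
\end{rem}

\section{Polarized GoI Situations and the Additives}\label{sec:nogo}

Every traced symmetric monoidal category $\cC$ generates a compact closed category
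$\Int(\cC)$, whose composition is the execution formula \cite{JSV,AHS}. We isolate
what an exact GoI must satisfy there.

\begin{defn}[Exact interpretation]\label{def:exact}
An \emph{exact interpretation} of a fragment of $\LLPS$ in a compact closed category
assigns objects $\sem A$ to formulas, with $\sem{A^\perp}=\sem A^*$. To each proof of
$\vdash A_1,\dots,A_n$ it assigns a map $\Ex(\pi):I\to\bigotimes_i\sem{A_i}$, which we
transpose freely. We require the following.
\begin{enumerate}[(E1)]
\item Axiom, exchange and cut are interpreted by identity, symmetry and composition.
\item There are maps $j:\sem P\otimes\sem Q\to\sem{P\otimes Q}$, with left inverses
$k$. The $\otimes$-rule sends $f,g$ to $j\circ(f\otimes g)$, and the $\parr$-rule is
precomposition with $k$.
\item $\Ex$ is unchanged by the axiom, principal and commutative steps of
cut-elimination.
\end{enumerate}
\end{defn}

Nothing is assumed about how the other rules are interpreted. The execution formula
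of \cite{HamSc} satisfies (E1) and (E2) in $\Int(\cC)$, with every formula sent to
$(U,U)$ for a reflexive object $U$.

For a positive formula $Y$, put $B=Y\oplus Y$, and let $v_0,v_1$ be the two
injections, viewed as proofs of $\vdash Y^\perp,B$. We write $[-,-]$ for the
$\with$-rule. The proof $\nu=[v_1,v_0]$ of $\vdash B^\perp,B$ is Boolean negation.
Its trace is a scalar
\[
\lambda_Y=\Tr(\Ex(\nu)):I\to I .
\]

\begin{thm}[Collapse by the trace of negation]\label{thm:liar}
Let $\Ex$ be an exact interpretation of $\MALLP$, with or without units.
\begin{enumerate}[(a)]
\item Any two proofs $t_0,t_1$ of $\vdash Y^\perp,Y^\perp,Q$ satisfy
$\lambda_Y\cdot\Ex(t_0)=\lambda_Y\cdot\Ex(t_1)$.
\item If the units are present, any two proofs $\pi_0,\pi_1$ of the same sequent
satisfy $\lambda_\one\cdot\Ex(\pi_0)=\lambda_\one\cdot\Ex(\pi_1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We write formulas for their interpretations. Consider the following two proofs
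of $\vdash B^\perp,Y^\perp,B\otimes B$, in which $B^\perp$ feeds the left factor:
\[
\varphi=[\,v_1\otimes v_0,\ v_0\otimes v_1\,],\qquad
\psi=[\,v_0\otimes v_0,\ v_1\otimes v_1\,].
\]
Both record the incoming bit on the right factor. The first also negates the bit on
the left factor. Put $F=k\circ\Ex(\varphi)$ and $G=k\circ\Ex(\psi)$. These are maps
$B\otimes Y\to B\otimes B$.

Define $L_1,L_0:B\otimes Y\otimes Y\to B\otimes B\otimes B$ by passing the first wire
through both maps. In $L_1$ it meets $F$ and then $G$. In $L_0$ it meets $G$ and then
$F$. In both, $F$ uses the second input and output, and $G$ uses the third. By
dinaturality of the trace over the first wire,
\begin{equation}\label{eq:slide}
\Tr^B(L_1)=\Tr^B(L_0).
\end{equation}

Let $\chi=[[t_0,t_1],[t_1,t_0]]$. This proof of $\vdash B^\perp,B^\perp,Q$ returns
$t_1$ exactly when its two bits differ. Put $K_i=(\Id_B\otimes\Ex(\chi))\circ L_i$.
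By (E1) and (E2), $j\circ K_i=\Ex(\kappa_i)$, where $\kappa_i$ is obtained from
$\ax_B\otimes\chi$ by twice applying a $\parr$-rule followed by a cut. The last cut is
with $\varphi$ in $\kappa_1$, and with $\psi$ in $\kappa_0$.

Commute this last cut above the final $\with$-rule of $\varphi$ or $\psi$, and reduce
each branch. On input $b$, the recorded bits are $(b,1-b)$ in $\kappa_1$ and $(b,b)$ in
$\kappa_0$. In both, the first wire leaves with $1-b$. Hence $\kappa_i$ reduces to
\[
[\,v_1\otimes t_i,\ v_0\otimes t_i\,].
\]
The cut of $\nu$ against $\ax_B\otimes t_i$ reduces to the same proof. By (E3) and
$kj=\Id$, we obtain $K_i=\Ex(\nu)\otimes\Ex(t_i)$. So
$\Tr^B(K_i)=\lambda_Y\cdot\Ex(t_i)$. The two traces agree by \eqref{eq:slide} and
naturality.

(b) Let $w_0,w_1$ be the two cut-free proofs of $\vdash\one\oplus\one$. Apply (a) with
$Y=\one$ to the proofs obtained from $w_i$ by two $\bot$-rules, and cut both
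occurrences of $\bot$ against $\vdash\one$. This gives
$\lambda_\one\cdot\Ex(w_0)=\lambda_\one\cdot\Ex(w_1)$. Now apply a $\bot$-rule to each
$\pi_i$ and join the results by $\with$. The cut of $w_i$ against this single proof
reduces to $\pi_i$, and the claim follows from (E1) and (E3).
\end{proof}

We need only two of the axioms of a polarized GoI situation
\cite[\S3.1, Axioms 8 and 9]{HamSc}. First, $\cC$ has zero morphisms, which are
absorbing for composition. Second, there are an object $1$ and maps
$\mathfrak r_\alpha:U\to U\otimes 1$ and $\mathfrak i_\alpha:U\otimes1\to U$ such that
every $f:V\otimes U\to V'\otimes U$ satisfies
\begin{equation}\label{eq:ax9}
(\Id\otimes\mathfrak i_\alpha)\circ(f\otimes 0_{1,1})\circ(\Id\otimes\mathfrak r_\alpha)=f .
\end{equation}

\begin{cor}[No additives in a polarized GoI situation]\label{cor:nogo}
In a polarized GoI situation with $\Id_U\neq0_{U,U}$, there is no exact interpretation
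of $\MALLP$, even without units, that sends every formula to $(U,U)$.
\end{cor}

\begin{proof}
The scalars of $\Int(\cC)$ are those of $\cC$. Every scalar $\lambda$ satisfies
$\lambda\cdot0_{1,1}=(\lambda\cdot\Id_1)\circ0_{1,1}=0_{1,1}$. Hence \eqref{eq:ax9} gives
$\lambda\cdot f=f$ for all $f:U^n\to U^n$ with $n\ge1$.

By Theorem \ref{thm:liar}(a), the two evident proofs of
$\vdash X^\perp,X^\perp,X\otimes X$ have the same execution. So the symmetry on
$\sem X\otimes\sem X$ is the identity, that is, $s_{U,U}\otimes s_{U,U}=\Id_{U^4}$ in
$\cC$. Compose the last three inputs with $0_{I,U}$ and the last three outputs with
$0_{U,I}$. Since scalars act trivially, this yields $0_{U,U}=\Id_U$.
\end{proof}

In $\Rel$, with disjoint union as tensor, the exponentials alone already cause a
collapse. The same then holds in its traced subcategories $\mathsf{Pfn}$ and
$\mathsf{PInj}$.

\begin{prop}[No exponentials in $\Rel$]\label{prop:noexp}
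Let $\Ex$ be an exact interpretation of the multiplicative-exponential fragment in
$\Int(\Rel)$ that does not depend on the order of the two formulas in a contraction.
Then any two proofs of the same nonfocused sequent have the same execution.
\end{prop}

\begin{proof}
The $\parr$-rule acts injectively by (E2), so we may take the sequent to be $\vdash N$.
Put $P=\oc N$ and $\sem P=(P^+,P^-)$. Let $\delta$ be the proof of
$\vdash P^\perp,P\otimes P$ obtained by contracting $\ax\otimes\ax$, and let
$D=k\circ\Ex(\delta)$. The relation $D$ has blocks
\[
e:P^+\to P^-,\quad l_i:P^-\to P^-,\quad r_m:P^+\to P^+,\quad c_{mi}:P^-\to P^+ ,
\]
where $i,m\in\{1,2\}$ index the two copies of $P$. Exchanging these copies only
exchanges the contracted formulas. Therefore $l_1=l_2=:l$ and $r_1=r_2=:r$.

Let $\theta$ prove $\vdash N$, let $\oc\theta$ be its promotion, and put
$t=\Ex(\oc\theta):P^-\to P^+$. The $(m,i)$ block of $D\circ t$ is
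$c_{mi}\cup r(te)^*tl$. By (E3), $D\circ t=t\otimes t$. Its off-diagonal block is
empty, so $r(te)^*tl=\emptyset$. Its diagonal block then gives $t=c_{11}$, which does
not depend on $\theta$. The cut of $\oc\theta$ against the dereliction of an axiom
reduces to $\theta$. So $\Ex(\theta)$ does not depend on $\theta$ either.
\end{proof}

\section{Sliced GoI with Multipoints}\label{sec:sliced}

By Theorem \ref{thm:liar}, a faithful exact model needs a scalar that erases all
distinctions. We obtain one by passing to sets of matrices, where $\lambda_Y$ will be
the empty set.

\subsection{Positions and multipoints}

\begin{defn}[Positions and ports]
A \emph{position} of a formula is a pattern of it, together with the following data at
each leaf:
\begin{itemize}
\item at $X$ or $X^\perp$, one \emph{atomic port};
\item at $\dn A$ or $\up A$, one port, which is either \emph{closed}, or \emph{open} and
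then carries a position of $A$;
\item at $\oc A$ or $\wn A$, a finite, possibly empty list of open ports, each carrying
a position of $A$.
\end{itemize}
The ports of a position include those of the positions it carries. Each port has the
sign of its leaf. So $A$ and $A^\perp$ have the same positions, with opposite signs.
A position of a sequence is a tuple of positions. An \emph{isomorphism} of positions
reorders lists, at any depth.
\end{defn}

\begin{defn}[Multipoints]
The \emph{multipoint} $\mpt(a)$ of a position $a$ is the set of ports attached directly
to the leaves of its pattern. The position is \emph{closed} if none of these is open.
If an open port $x$ carries $a$, we call $\ch(x)=\mpt(a)$ its set of \emph{children}.
\end{defn}

Ports thus form a forest in which signs alternate. Each pattern has exactly one closed
position. Closed positions play the role of the static multipoints of \cite{HT}, while
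$\mpt(a)$ is the multipoint of \cite{HamSc}.

Positions of a reusable formula that have the same pattern can be \emph{merged}, by
concatenating their lists at each leaf. The empty merge is the closed position with
that pattern.

\subsection{The GoI interpretation of proofs}

\begin{defn}[Slices]
A \emph{slice} on $\vdash\Gamma$ has three parts. The first is a position $a$ of
$\Gamma$. The second is a \emph{record}, a finite list of pairs $(b,b')$ of positions of
dual formulas. The third is a matrix $M$ over $\mathbb N$, from the positive to the
negative ports of $a$ and the record. An entry $1$ is called a \emph{link}. The slice is
\emph{matched} if $b=b'$ for every pair, and \emph{cut-free} if the record is empty.
\end{defn}

\begin{defn}[Interpretation of proofs]\label{def:inter}
The set of slices $\sem\pi$ is defined by induction. After each step we close under
isomorphisms of the position of the conclusion. To \emph{juxtapose} slices is to take
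the direct sum of their matrices and concatenate their records.
\begin{enumerate}
\item \emph{Axiom.} For each position $a$ of $P$, take the cut-free slice at $(a,a)$ that
links every positive port to its dual.
\item \emph{Tensor and cut.} Juxtapose one slice of each premise, in all ways. For a cut,
move the two positions of the cut formulas into the record.
\item \emph{Other multiplicatives and additives.} The rules $\parr$, $\bot$ and $\oplus$
keep the slices of the premise, and $\with$ takes those of both premises. The rule $\one$
has one slice, without ports. The rule $\top$ has none.
\item \emph{Rules $\up$ and $\wn$.} Put the position of $P$ under one new open port, which
has no links.
\item \emph{Structural rules.} Weakening adds any closed position of $W$. Contraction keeps
the slices in which the two positions of $W$ have the same pattern, and merges them.
\item \emph{Rule $\dn$.} Take a slice of the premise at $(b,a)$, where $b$ is the position of
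the side formulas. To \emph{box} it, put $a$ under a new open port and link that port to
every port of $\mpt(b)$. The conclusion has all the boxed slices. For each closed position
$b$ it also has the cut-free slice in which a new closed port is linked to every port of
$\mpt(b)$.
\item \emph{Rule $\oc$.} Choose a pattern of the side formulas, and $n\ge0$ slices of the
premise with that pattern. Box each of them, juxtapose them, list the $n$ new ports, and
merge the positions of the side formulas.
\end{enumerate}
\end{defn}

\begin{defn}[Two-layered execution formulas]\label{def:ex}
Let $s$ be a matched slice with matrix $M$. Write $M$ in blocks, with index $1$ for the
conclusion and $2$ for the record. Let $\sigma$ send each negative port of the record to
its dual. If $\sigma M_{22}$ is nilpotent, put
\[
\Ex(M)=M_{11}+\sum_{n\ge0}M_{12}(\sigma M_{22})^n\sigma M_{21}.
\]
Otherwise put $\Ex(M)=\Omega$, an error value. The \emph{execution} of $\pi$ is
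\[
\Ex(\pi)=\{\,(a,\Ex(M)) : \text{a matched slice of }\sem\pi\text{ has position }a
\text{ and matrix }M\,\}.
\]
The \emph{lower layer} $f_s$ is the submatrix of $M$ on the multipoints of the conclusion
and of the positions in the record. Its execution $\Ex(f_s)$ is given by the same formula.
\end{defn}

\begin{rem}[Comparison with \cite{HamSc}]
An $\MLLP$ proof with atomic axioms has one slice without closed ports. The matrix of
\cite{HamSc} in $\Rel$ is obtained from it by adding the reversed links. There, axiom links
carry $\Id_{\mathbb N}$, and box links carry the distinguished point. Their lower layer is
obtained from $f_s$ in the same way.
\end{rem}

\subsection{Constructing a polarized category from multipoints}\label{sec:model}

Let $\Mat$ be the category of finite sets and $\mathbb N$-matrices, with an absorbing
morphism $\Omega$ added to each hom-set. Its tensor is the direct sum, and the formula of
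Definition \ref{def:ex} gives it a trace (Appendix 2). An object of $\Int(\Mat)$ is a finite
set of signed ports. A morphism $a\to b$ is either $\Omega$ or a matrix from the positive to
the negative ports of $a^\perp+b$. Composition is execution.

Following \cite{LMM}, form the category whose objects are countable families $(A_i)$ of such
objects. A morphism $(A_i)\to(B_m)$ is a set of triples $(i,m,g)$ with $g:A_i\to B_m$.
Composition takes all composites with equal middle index, and tensor is taken over the product
of the index sets. Let $\cD$ be the result of splitting idempotents in this category. It is
compact closed, with duals taken memberwise. Disjoint unions of families give countable
biproducts. Composition and tensor preserve unions of morphisms.

A formula $A$ gives an object $\sem A$ of $\cD$: the family of its positions, with the
idempotent consisting of all isomorphisms. Each $\Ex(\pi)$ is then a morphism from $I$ to the
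tensor of the conclusions.

Let $\Sym^n(A)$ split the union of all permutations of $A^{\otimes n}$, and put
$\Sym(A)=\bigoplus_n\Sym^n(A)$. This is the cofree commutative comonoid on $A$. The comonoid
map $Z\to\Sym(A)$ extending $h:Z\to A$ has components
\begin{equation}\label{eq:sym}
h^{\otimes n}\circ\delta_n ,
\end{equation}
where $\delta_n$ is the $n$-fold comultiplication of $Z$ (\cite{LMM}; see Appendix 3).

Let $H$ be the object with one positive port. It is a commutative and cocommutative bimonoid.
Each of the four structure maps links every positive port to every negative port, and the
bimonoid laws are those of copying and adding in $\Mat$.

\begin{defn}[Positive category]
An object of $\cP$ is an object $A$ of $\cD$ with a coaction $\tau:A\to A\otimes H$ and a map
$w:A\to I$. A morphism of $\cP$ is a comodule map that commutes with $w$.
\end{defn}

\begin{prop}[A polarized model]\label{prop:model}
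The category $\cP$, with $\cE=\cD(-,I)$, is a model in the sense of Definition \ref{def:model}.
\end{prop}

\begin{proof}
Comodules over a commutative bimonoid form a symmetric monoidal category, where the coaction on
a tensor multiplies the two copies of $H$. We put $w_{A\otimes B}=w_A\otimes w_B$ and
$w_I=\Id$. Biproducts of $\cD$, with componentwise structure, are sums in $\cP$, and $\otimes$
distributes over them.

For any object $V$ of $\cD$, the comodule $V\otimes H$ is cofree. That is, maps $g:Z\to V$
correspond naturally to comodule maps $(g\otimes H)\circ\tau_Z$, and the counit of $H$ gives
the inverse. Note also that $\cE(Z\otimes A)\cong\cD(Z,A^*)$.

\emph{The shift.} Put $\neg_\dn A=(A^*\oplus I)\otimes H$, where $w$ is the projection to $I$
tensored with the counit. A comodule map into it corresponds to a pair of maps $Z\to A^*$ and
$Z\to I$. It commutes with $w$ exactly when the second map is $w_Z$. So
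$\cP(Z,\neg_\dn A)\cong\cD(Z,A^*)$, with $g$ corresponding to
\begin{equation}\label{eq:box}
(\langle g,w_Z\rangle\otimes H)\circ\tau_Z .
\end{equation}

\emph{The exponential.} Put $\neg_\oc A=\Sym(A^*\otimes H)$. The coaction on
$(A^*\otimes H)^{\otimes n}$ commutes with permutations, so it induces one on $\Sym^n$. Let $w$
be the counit of $\Sym$. The comultiplication and counit are then morphisms of $\cP$.

Let $Z$ be a commutative comonoid in $\cP$. Its counit is a morphism of $\cP$, and hence equals
$w_Z$. So every comonoid map $Z\to\neg_\oc A$ commutes with $w$. By \eqref{eq:sym}, such a map is
a comodule map exactly when its component $h:Z\to A^*\otimes H$ is one. These components
correspond to the maps $g:Z\to A^*$, by $h=(g\otimes H)\circ\tau_Z$.
\end{proof}

\subsection{Invariance under cut-elimination}

Interpret each atom by $H$, with its comultiplication as $\tau$ and its counit as $w$.

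\begin{prop}[Execution is exact]\label{prop:exact}
For every proof $\pi$, the set $\Ex(\pi)$ is the denotation of $\pi$ in $\cP$. Hence
$\pi\approx\pi'$ implies $\Ex(\pi)=\Ex(\pi')$.
\end{prop}

\begin{proof}
Induction on a positive formula $P$ shows that its denotation has underlying object $\sem P$,
with the following structure, closed under isomorphisms.
\begin{itemize}
\item At a position $a$, the coaction $\tau$ is the identity, with the port of $H$ linked in
addition to every port of $\mpt(a)$ in the source.
\item The map $w$ consists of the empty matrix at each closed position.
\item If $P$ is reusable, its comultiplication relates each pair of positions with the same
pattern to their merge.
\end{itemize}
For the leaves, this is the definition of $H$, $\neg_\dn$ and $\neg_\oc$. The three descriptions
are preserved by tensors and sums.

With these descriptions, the model interprets each rule by the corresponding clause of Definition
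\ref{def:inter}, with a cut executed at once. Clauses 1--3 are the compact closed and biproduct
structure. In clause 4, the counit of $H$ is applied to the new port, which therefore has no
links. Clause 5 is the comonoid structure. Clause 6 is \eqref{eq:box}: the component $g$ gives the
open slices, $w_Z$ gives the closed ones, and $\tau_Z$ adds the links. Clause 7 is \eqref{eq:sym}.

It remains to see that the clauses commute with execution. A slice built by a clause is matched
exactly when its constituents are matched and, for a cut, the two new positions agree. Apart from
cut, each clause juxtaposes matrices and composes them with fixed matrices on the ports of the
conclusion. This commutes with the trace over the record, by superposing and naturality. For a
cut, vanishing allows us to execute the old records first. The remaining trace is composition in
$\Int(\Mat)$.
\end{proof}

So $\Ex$ is an exact interpretation in $\cD$, in the sense of Definition \ref{def:exact}. No slice
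of the negation $\nu$ has the same position on both sides, and hence $\lambda_Y=\emptyset$.

\section{Focusing and the Execution Formula}\label{sec:focus}

\subsection{Focusing slices}

Consider a cut-free slice whose matrix $R$ has entries $0$ and $1$. Write $R(p)$ for the set of
ports to which $p$ is linked. A set $K$ of positive ports \emph{splits} a set $S$ of negative
ports if $S$ is the disjoint union of the sets $R(p)$ for $p\in K$. This is the focusing square of
\cite{HamSc}, strengthened by asking that the lower layer be the converse of a function $S\to K$.
A port $u\in S$ \emph{resolves} $S$ if $u$ is open and $\ch(u)$ splits $S\setminus\{u\}$.

\begin{defn}[Focusing slice]\label{def:focusing}
The slice is \emph{focusing} if the following hold.
\begin{enumerate}[(F1)]
\item On a sequent $\vdash\cN,P$ at position $(b,a)$, the set $\mpt(a)$ splits $\mpt(b)$. On a
sequent $\vdash\cN$ at position $b$, some port resolves $\mpt(b)$.
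\item For every open positive port $d$, some port resolves $R(d)\cup\ch(d)$.
\item If $p$ is an atomic port $X$, then $R(p)$ is a single port $X^\perp$. If $p$ is closed, then
$R(p)$ has no open port. If $p$ belongs to a leaf $\oc N$, then all ports of $R(p)$ belong to leaves
$\wn Q$.
\end{enumerate}
\end{defn}

These conditions are local. In particular, no acyclicity is assumed.

We view a normal form as a finite tree in which \emph{queries} and \emph{moves} alternate. The first
queries are the patterns of $\cN$. Each query is followed by one move, consisting of a head, a
pattern and a distribution of the linear variables. (The first move on a focused sequent has no
head.) A move is followed by the queries $(\ell,q)$ of Definition \ref{def:nf}. A variable is named by
its leaf and by the depth of the query that introduces it. A \emph{view} is an initial segment of a
branch that ends with a move.

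An \emph{approximant} is a finite tree formed by the same rules, except for the number of queries. It
has exactly one first query and at most one query at each leaf $\dn N$. At each leaf $\oc N$ it has an
arbitrary finite unordered family of queries, with repetitions allowed. It is an approximant
\emph{of} a normal form $T$ if all its views are views of $T$.

An approximant determines a slice, up to isomorphism, as follows.
\begin{itemize}
\item There is one negative port for each linear variable. There is one for each \emph{use} of a
reusable variable as a head, placed in the list of that variable. A negative port is open if it is a
head, and it then carries the pattern of that move.
\item There is one positive port for each leaf $X$ or $\dn N$ of a move, and one for each query at a
leaf $\oc N$. A positive port is open if it has a query, and it then carries the pattern of that query.
\item A positive port $p$ is linked to the linear variables that its leaf receives. It is also linked
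to the uses, in the subtree following $p$, of reusable variables introduced before $p$.
\end{itemize}

\begin{lem}[Sequentialization]\label{lem:seq}
This construction is a bijection between approximants and isomorphism classes of focusing slices.
\end{lem}

\begin{proof}
At a query of an approximant, let $S$ consist of the linear variables of its context and the uses, in
its subtree, of the reusable variables of its context. If the query belongs to the port $d$, then
$S=R(d)\cup\ch(d)$. At the first query, $S$ is the multipoint of the position of $\cN$. The positive
ports of the next move split $S$, once the head is removed. This gives (F1) and (F2). Condition (F3)
follows from the constraints on values, since a variable received by a leaf without a query is never a
head.

Conversely, take a focusing slice. We build an approximant from the first query, keeping a set $S$ of
negative ports with two properties. No member of $S$ is a descendant of another. The members of $S$
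belong to variables of the current context and include all its linear variables. Let $\overline S$ be
$S$ together with all its descendants. We show, by induction on $|\overline S|$, that the subtree built
from $S$ accounts for exactly the ports of $\overline S$.

Choose a port $u$ that resolves $S$. The next move has as its head the variable of $u$, and as its
pattern the one carried by $u$. A leaf with port $p\in\ch(u)$ receives the linear variables in $R(p)$.
By splitting and (F3), this is a legitimate move. For each open $p\in\ch(u)$, add the query given by
$p$ and continue with
\[
S_p=R(p)\cup\ch(p).
\]
This set again has the two properties, and by (F2) some port resolves it. The set $\overline S$ is the
disjoint union of $\{u\}$, $\ch(u)$, the sets $\overline{S_p}$ for open $p$, and the sets $R(p)$ for the
other $p$. The last of these contain no open ports, by (F3). This completes the induction. For the first
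move on a focused sequent, use $\mpt(a)$ in place of $\ch(u)$, with no head.

The construction therefore terminates and reaches every port. Among the negative ports of
$\overline{S_p}$, exactly those of $R(p)$ belong to variables introduced before $p$. So $R$ is the matrix
of the approximant we have built.

Finally, $u$ is unique. Suppose that $u'\ne u$ also resolves $S$. Then $u'\in R(p)$ for some
$p\in\ch(u)$, which is open by (F3). Likewise $u\in R(p')$ for some $p'\in\ch(u')$. But $p'$ lies in
$\overline{S_p}$, and the construction shows that $R(p')\subseteq\overline{S_p}$. This set does not
contain $u$, a contradiction. Hence the slice determines the approximant.
\end{proof}

\begin{lem}[Execution of a normal form]\label{lem:nfslices}
For a normal form $T$, the set $\Ex(T)$ consists of the slices of the approximants of $T$.
\end{lem}

\begin{proof}
There are no cuts, so $\Ex(T)=\sem T$. We follow Definition \ref{def:inter} by induction on $T$. The
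negative rules take the union over the first queries. The rules $\oplus$ and $\otimes$ select the pattern
of a move and distribute the linear variables. Clause 4 opens the port of the head. Weakening gives an
empty list of uses, and contraction concatenates lists of uses. An atomic axiom links its port to the
variable received.

At a leaf $\dn N$, clause 6 gives either no query or one query. At a leaf $\oc N$, clause 7 gives any
finite family of queries. In both cases the new port is linked to the multipoint of its side formulas.
That multipoint consists of the linear variables received and of the uses of earlier reusable variables,
as required.
\end{proof}

\subsection{Execution is a complete invariant}

\begin{thm}[Nilpotency and faithfulness]\label{thm:faithful}
Let $\pi,\pi'$ be $\LLPS$ proofs of the same sequent.
\begin{enumerate}[(a)]
\item For every matched slice of $\sem\pi$, the matrix $\sigma M_{22}$ is nilpotent and $\Ex(M)$ is
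focusing. In particular, at most one path joins two ports of the conclusion.
\item $\Ex(\pi)=\Ex(\pi')$ if and only if $\pi\approx\pi'$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose normal forms $T\approx\pi$ and $T'\approx\pi'$. By Proposition \ref{prop:exact},
$\Ex(\pi)=\Ex(T)$. By Lemmas \ref{lem:seq} and \ref{lem:nfslices}, this set consists of focusing slices. In
particular $\Omega$ does not occur, and all entries are $0$ or $1$. This proves (a).

Each view of $T$ is by itself an approximant of $T$. By the same two lemmas, $\Ex(T)$ therefore determines
the views of $T$, and hence $T$. So $\Ex(\pi)=\Ex(\pi')$ implies $T=T'$. The converse is Proposition
\ref{prop:exact}.
\end{proof}

\subsection{Execution characterizes focusing}

In the next statement, $\mpt(a)$ also denotes the matrix that includes this multipoint among the ports of
the conclusion with the same sign.

\begin{thm}[Focusing and multipoints]\label{thm:focus}
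Let $\pi$ be an $\LLPS$ proof of $\vdash\cN,A$, possibly with cuts, where $\cN$ is negative and $A$ is
arbitrary.
\begin{enumerate}[(a)]
\item Suppose $A$ is positive. Every matched slice $s$ of $\sem\pi$, with position $(b,a)$ and matrix $M$,
satisfies
\[
\Ex(M)\circ\mpt(a)=\mpt(b)\circ\Ex(f_s),
\]
and $\Ex(f_s)$ is the converse of a function $\mpt(b)\to\mpt(a)$. Moreover, for each pattern of $\cN$,
exactly one slice of $\Ex(\pi)$ has a closed position with that pattern on $\cN$.
\item Suppose $A$ is negative. Then $\Ex(f_s)=0$ for every matched slice $s$, and no slice of $\Ex(\pi)$ has
a closed position.
\end{enumerate}
Consequently, if $\cN$ has a pattern, then $A$ is positive if and only if $\Ex(\pi)$ has a slice at a closed
position.
\end{thm}

\begin{proof}
(a) We claim that each slice of a focused proof has a sublist of its record with the following property. Let
$Z$ be the union of the multipoints of the conclusion and of the positions in that sublist. Then positive
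ports of $Z$ are linked only to ports of $Z$.

We use induction on the proof. For an axiom, links join dual ports. For $\dn$ and $\oc$, take the empty
sublist: the positive ports of $Z$ are then the new ones, and they are linked to the multipoint of the side
formulas. Every other rule with a focused conclusion has only focused premises. Take the sublists of the
premises, and for a cut add the new pair. Then $Z$ is the union of the sets for the premises, and no link is
added. This proves the claim.

In a matched slice, $\sigma$ sends ports of $Z$ to ports of $Z$. So every path starting in $\mpt(a)$ stays in
$Z$. It is therefore a path of $f_s$, and if it returns to the conclusion it ends in $\mpt(b)$. Thus the two
sides of the equation count the same paths. By Theorem \ref{thm:faithful}(a) and (F1), $\Ex(f_s)$ is the
converse of a function.

Let $T$ be the normal form of $\pi$. The slice of an approximant of $T$ has a closed position exactly when the
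approximant stops after its first move. There is one such approximant for each pattern of $\cN$, and a closed
position has no nontrivial isomorphisms.

(b) The multipoint of the conclusion has no positive port, so $\Ex(f_s)=0$. By (F1), in every slice of
$\Ex(\pi)$ this multipoint contains an open port.
\end{proof}

\begin{rem}[Sharpness]
Part (b) gives the converse of \cite{HamSc} in a single model, whether or not $A$ contains a shift. The final
equivalence also detects proofs such as $\vdash\one$, whose matrices are empty. Its hypothesis cannot be removed.
If $\cN$ has no pattern, as when $\cN=\top$, then $\vdash\cN,A$ is provable for every $A$, and the execution is
always empty.
\end{rem}

\subsection{Focusing characterizes proofs}

By Lemma \ref{lem:seq}, a focusing slice has well-defined views. The \emph{views of a set} of focusing slices
are those of its members.

\begin{thm}[Full completeness]\label{thm:full}
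A set $E$ of cut-free slices on a focused or nonfocused sequent is the execution of an $\LLPS$ proof if and only
if it is maximal among the sets that satisfy the following conditions.
\begin{enumerate}[(C1)]
\item Every slice of $E$ is focusing.
\item If $v$ is empty or a view of $E$, and $y$ is a query allowed after $v$, then there is exactly one move $m$
such that $v\,y\,m$ is a view of $E$.
\item The views of $E$ have bounded length.
\end{enumerate}
On a $\MALLP$ sequent, (C3) is automatic and the proof can be taken in $\MALLP$.
\end{thm}

\begin{proof}
Let $E$ satisfy the three conditions. Only finitely many queries are allowed at each point. So by (C2) and (C3),
the views of $E$ form a normal form $T$. Lemma \ref{lem:nfslices} gives $E\subseteq\Ex(T)$.

Conversely, for any normal form $T$, the set $\Ex(T)$ has exactly the views of $T$, and so satisfies the
conditions. If $E\subseteq E'$ both satisfy them, then (C2) and induction on length show that $E$ and $E'$ have
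the same views. The maximal sets are therefore exactly the sets $\Ex(T)$. By Propositions \ref{prop:nf} and
\ref{prop:exact}, these are the executions of proofs.

Without exponentials, each command consumes a linear variable. This bounds the length of views, and the normal
forms use only rules of $\MALLP$.
\end{proof}

Condition (C3) is needed in general. The sequent $\vdash\wn\oc\bot$ is unprovable, but the set of all its focusing
slices satisfies (C1) and (C2).

For the logic of \cite{HamSc}, one matrix suffices, and focusing is the whole criterion.

\begin{cor}[The multiplicative case]\label{cor:mllp}
Fix a focused or nonfocused $\MLLP$ sequent, with units allowed, and its unique position without closed ports.
Execution at this position is a bijection from proofs modulo $\approx$ to focusing matrices.
\end{cor}

\begin{proof}
Every formula has exactly one pattern. So the normal forms are the approximants with a query at every leaf
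$\dn N$. In such an approximant, every variable of type $\up P$ is a head. Hence these are exactly the approximants
whose slices have no closed ports. Now apply Lemmas \ref{lem:seq} and \ref{lem:nfslices}.
\end{proof}

\begin{exam}[Box links separate proofs]
Consider $\vdash\up\dn\bot,\up\dn\bot,\up\one$. It has negative ports $u_1,u_2,u_3$, and positive ports $d_1,d_2$
that are the children of $u_1,u_2$. There are no axiom links. Conditions (F1) and (F2) have exactly two solutions:
\[
R(d_1)=\{u_2,u_3\},\ R(d_2)=\{u_3\}
\qquad\text{and}\qquad
R(d_2)=\{u_1,u_3\},\ R(d_1)=\{u_3\}.
\]
They are the two proofs of the sequent, which use $u_1$ and $u_2$ in opposite orders.
\end{exam}

The results do not depend on working with numerical matrices.

\begin{prop}[Other traced categories]\label{prop:transfer}
Let $\cC$ be a traced symmetric monoidal category. Let $1$ be a commutative and cocommutative bimonoid in $\cC$,
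whose unit $\eta$ and counit $\varepsilon$ satisfy $\eta\circ\varepsilon\neq\Id_1$. Read matrices as morphisms
between tensor powers of $1$, and execute them by the trace of $\cC$. Then Theorems \ref{thm:faithful},
\ref{thm:focus} and \ref{thm:full} and Corollary \ref{cor:mllp} hold for this execution formula.
\end{prop}

The proof is in Appendix 2. In $\Rel$ one takes the singleton, with the maps $\mathfrak i$ and $\mathfrak r$ of
\cite{HamSc} as multiplication and comultiplication.

\section{Conclusion and Future Work}

The GoI of Hamano and Scott cannot be extended exactly to the additives within its own axioms. After slicing, it
extends to all of propositional polarized linear logic, and multipoints then determine both the equality of proofs
and the image of execution. Three questions remain.

(1) Our positive results require the multipoint object to be a bimonoid. They do not cover the degenerate examples
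$\mathsf{Pfn}$ and $\mathsf{PInj}$ of \cite{HamSc}, where box links are absent. Is there a weaker structure that
still gives faithfulness?

(2) Conditions (F1)--(F3) concern a single matrix, but (C2) compares slices through their views. Can it be replaced
by an orthogonality defined from execution?

(3) We have not treated quantifiers. A second-order version would have to replace the single port of an atom by an
object that can hold the positions of any formula.

\section{Appendices}

\subsection{Appendix 1: Normalization}

\begin{proof}[Proof of Proposition \ref{prop:nf}]
In any model, a positive formula is isomorphic to the sum, over its patterns, of the tensors of their leaves. The
functors $\cP(-,Q)$ and $\cE\cong\cP(-,\neg_\dn I)$ turn sums into products. So a proof is determined up to
$\approx$ by its restrictions to the patterns of its negative formulas. We show that normal forms are closed under
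every rule, up to $\approx$.

The rules $\parr,\bot,\with,\top$ only reindex the family of restrictions. Weakening adds unused reusable variables.
Contraction keeps the pairs of equal patterns and identifies the corresponding variables. The rules
$\one,\otimes,\oplus,\dn,\oc,\up,\wn$ construct values and commands. An axiom is $\eta$-expanded by induction on its
formula.

For a cut on $P$, we use induction on the size of $P$. Fix a pattern of the negative formulas of the conclusion. One
premise gives a value of $P$, with some pattern $p$. At $p$, the other premise gives a value or command $t$, with one
variable for each leaf of $p$. We substitute for these variables in turn.

For an atomic leaf, substitution is a renaming. For a leaf $\dn Q^\perp$ or $\oc Q^\perp$, with variable $u$, we
descend through $t$. In each distribution, we replace $u$ by the variables that the leaf received. At a command
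$u\cdot V$, we first substitute inside $V$. We then replace the command by the cut of the resulting value against the
family of commands at that leaf. This is a cut on $Q$, which is smaller than $P$, so it has a normal form.

Each step is valid in every model, by naturality of the two bijections. Passing through structural rules and into
$\oc$-boxes uses the fact that a $\oc$-box denotes a comonoid map.
\end{proof}

The normal form of a focused sequent of reusable formulas is built from $\oc$-boxes by tensors, sums and structural
rules. It therefore denotes a comonoid map. This validates the steps of $\LLP$ that copy or erase an arbitrary focused
proof, or move it into a box.

\subsection{Appendix 2: Traces of nilpotent matrices}

\paragraph{The category $\Mat$ is traced.}
The trace is the partial trace given by nilpotency (compare \cite{HS10}), made total by $\Omega$. A matrix over
$\mathbb N$ is nilpotent exactly when its graph has no cycle. In that case the trace counts paths through the feedback
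block. In each trace axiom, the two sides count the same paths, so it suffices to compare when they equal $\Omega$.

Naturality and superposing leave the feedback block unchanged. In yanking, that block is zero. For dinaturality, $fg$ is
nilpotent exactly when $gf$ is. For vanishing, a cycle in a feedback block on $V+V'$ either lies within $V'$ or meets
$V$. If there is no cycle within $V'$, cycles of the second kind correspond to cycles in the feedback block that remains
after tracing out $V'$.

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
A commutative and cocommutative bimonoid determines a symmetric monoidal functor from $\mathbb N$-matrices to $\cC$
\cite{Lack}. Composing all but one input with $\eta$, and all but one output with $\varepsilon$, extracts an entry. The
entries $0$ and $1$ give $\eta\varepsilon$ and $\Id_1$. So the functor is injective on matrices with these entries.

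By Theorem \ref{thm:faithful}(a), all the feedback blocks that occur are nilpotent, including those of the submatrices
$f_s$. It remains to show that the functor preserves such traces. By vanishing, we may trace one wire at a time. The
diagonal entry of that wire is zero, and the remaining feedback block is again nilpotent. We have
\[
\begin{pmatrix}A&b\\c&0\end{pmatrix}
=(h\otimes\Id_1)\circ(\Id\otimes s_{1,1})\circ(g\otimes\Id_1),
\qquad g=\begin{pmatrix}\Id\\c\end{pmatrix},\quad h=\begin{pmatrix}A&b\end{pmatrix}.
\]
By naturality and yanking, its trace in $\cC$ is the image of $hg=A+bc$. This is its trace in $\Mat$.
\end{proof}

\subsection{Appendix 3: The cofree comonoid}

Let $e_n$ be the union of all permutations of $A^{\otimes n}$. It is idempotent because union is, and it absorbs
$e_i\otimes e_{n-i}$. The counit of $\Sym(A)$ is the projection to degree $0$. The comultiplication has the components
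$e_{m+n}:\Sym^{m+n}(A)\to\Sym^m(A)\otimes\Sym^n(A)$. The commutative comonoid laws follow from absorption.

Let $Z$ be a commutative comonoid and $h:Z\to A$ a map. The maps \eqref{eq:sym} are invariant under permutations, so they
land in $\Sym^n(A)$. They form a comonoid map, because $\delta_{m+n}=(\delta_m\otimes\delta_n)\circ\delta_2$.

For uniqueness, let $\mathrm{pr}_n$ be the projection to degree $n$. On $\Sym(A)$ we have
$\mathrm{pr}_n=\mathrm{pr}_1^{\otimes n}\circ\delta_n$. So every comonoid map $g:Z\to\Sym(A)$ satisfies
$\mathrm{pr}_n\circ g=(\mathrm{pr}_1\circ g)^{\otimes n}\circ\delta_n$.

\end{document}
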